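# THE LINE SHAPE OF NONEQUILIBRIUM RESONANCE CLUSTERS IN SMALL METALLIC PARTICLES

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Rate equations are the standard tool for describing tunneling through the discrete levels of a Coulomb-blockaded grain [1,2]. They can be solved by hand when few levels carry the current, or when the interaction depends only on the total charge. A small grain at large bias meets neither condition. The energy needed to add an electron depends on which levels the other electrons occupy, and these occupations are themselves set by the current.

Consider a chaotic grain with mean level spacing $d$ and dimensionless conductance $g\gg1$. Leaving aside pairing and spin exchange, a configuration of $N$ electrons has the energy

$$E=\sum_j\xi_jn_j+\frac{e^2}{2C}(N-N_0)^2+\frac12\sum_{j\ne k}u_{jk}n_jn_k, \tag{1}$$

where the fluctuating matrix elements $u_{jk}$ are of order $d/g$. Agam, Wingreen, Altshuler, Ralph and Tinkham [3] showed that the last term splits each tunneling resonance into a cluster, as observed in aluminum grains [4]. For $K$ electrons in $M$ available states, Agam's review [5] estimates the width of a cluster as

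$$\min(K,M-K)^{1/2}\,\frac{c\,d}{g}, \tag{2}$$

with $c$ of order unity. It also shows, numerically and for seven levels, that fast relaxation collapses the clusters.

Later work has left the many-level problem open. Bonet, Deshmukh and Ralph [6] solved the rate equations with interaction fluctuations for two orbitals, and provided a numerical code for the general case. Deshmukh *et al.* [7] measured resonances that broaden and shift with bias. Narvaez and Kirczenow [8] computed the positions of the resonances but not the conductance. McArdle, Davies, Lerner and Yurkevich [9] solved the many-level problem with two charge states exactly, but for $u_{jk}=0$ and without relaxation, so that there are no clusters.

In this paper we solve the rate equations for a resolved cluster in the limit of many levels. Interaction fluctuations, level-dependent tunneling rates and inelastic relaxation are all included. We find:

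1. The current across a cluster converges to an explicit profile, which is the same for almost all samples of the $u_{jk}$. Its width scale, shape and weight are all determined.
2. The profile is not the distribution of the level energy. That distribution is Gaussian, whereas the zero-temperature profile is Gaussian only if the two charge states are equally likely. For uniform rates the profile has a closed form.
3. Relaxation narrows a cluster only as a small power of its rate. For the cubic phonon emission law of Ref. [5], the width scales as $(\tau_{in}/\tau_{tun})^{1/10}$.

Section 2 defines the model and states the general solution. Section 3 treats the line shape and section 4 the effect of relaxation. The general solution is proved in the appendices.

## 2 Normal grains

As in Ref. [5], we consider the first step of the Coulomb staircase and raise the chemical potential $\mu_L$ of the left lead through one cluster. There are $M$ *interior* states $j=1,\dots,M$, spin included, inside the bias window. They are filled from the left at rate $a_j$ and emptied to the right at rate $b_j$. The two spin states $\alpha$ of the orbital that is being crossed are the *edge* states, with occupations $m_\alpha$. Together these states hold $K$ or $K+1$ electrons.

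Introduce an auxiliary site 0, with $n_0=1$ when there are $K$ electrons and $n_0=0$ when there are $K+1$. The rate equations then describe an exclusion process with $K+1$ particles. A particle jumps to an empty site at the rates

$$\begin{aligned}
&0\to j:\ r_{0j}=a_j, && j\to0:\ r_{j0}=b_j, && j\to k:\ r_{jk}=w_{jk}/M,\\
&0\to\alpha:\ a_\alpha\varphi_\alpha, && \alpha\to0:\ b_\alpha+a_\alpha(1-\varphi_\alpha), && \alpha\to k:\ w_{\alpha k}/M.
\end{aligned}\tag{3}$$

The last column represents phonon emission. The factor $1/M$ keeps the total decay rate of a level comparable to its tunneling rate. The interaction enters through the Fermi function of the left lead,

$$\varphi_\alpha=\frac1{1+\exp[(\varepsilon_\alpha-\mu_L)/T]},\qquad \varepsilon_\alpha=\xi_\alpha+\sum_{j\geq1} u_{\alpha j}n_j, \tag{4}$$

where $\xi_\alpha$ now includes the charging energy. A further term of order $d/g$, such as the interaction between two edge electrons, changes nothing below.

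Equations (3) and (4) define the problem that we solve. They assume that the clusters are resolved, meaning that neither the interaction nor the temperature carries any other level across a Fermi edge. At given $M$ this holds for large $g$ and low $T$.

We take $M\to\infty$ under the following conditions.

- All $a$ and $b$ lie between fixed positive constants $\Gamma_{\min}$ and $\Gamma_{\max}$, and $0\le w\le\Gamma_{\max}$. Otherwise the rates are arbitrary.
- The filling $\nu=K/M$ stays away from 0 and 1.
- For given $\alpha$, the $u_{\alpha j}$ have zero mean, variance $\delta^2$ and fourth moment $O(\delta^4)$. They are independent for different orbitals $j$, while the two spin states of an orbital may be correlated.

In the notation of (2), $2\delta^2=(cd/g)^2$. Since $\delta$ only sets the unit of energy, it may be as small as needed.

The solution is built from the occupations $f_j$ and the charge-state probabilities $f_0\equiv p$ and $q=1-p$. These obey a kinetic equation that does not involve the $u_{jk}$:

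$$\begin{gathered}
\Gamma_j^+(1-f_j)=\Gamma_j^-f_j,\qquad p+\sum_{j\ge1}f_j=K+1,\\
\Gamma_j^+=pa_j+\frac1M\sum_kw_{kj}f_k,\qquad \Gamma_j^-=qb_j+\frac1M\sum_kw_{jk}(1-f_k).
\end{gathered}\tag{5}$$

Appendix A shows that (5) has exactly one solution with $0\le f_j\le1$. Put $\bar A=\sum a_j(1-f_j)$ and $\bar B=\sum b_jf_j$. Summing (5) over $j$ gives $p\bar A=q\bar B$, so $p$ and all the $f_j$ stay away from 0 and 1. With $\gamma_j=\Gamma_j^++\Gamma_j^-$, define

$$\sigma^2=\delta^2\sum_{j\ge1}f_j(1-f_j),\qquad \mathcal C(t)=\frac{\delta^2}{\sigma^2}\sum_{j\ge1}f_j(1-f_j)\,\mathrm e^{-\gamma_j|t|}. \tag{6}$$

An edge state relaxes at the rate $w_\alpha=M^{-1}\sum_kw_{\alpha k}(1-f_k)$. We associate two further rates with it:

$$\lambda_1=pa_\alpha+qb_\alpha+w_\alpha,\qquad \lambda_2=qa_\alpha+qb_\alpha+w_\alpha. \tag{7}$$

We hold $T/\sigma\ge0$ fixed. We also suppose that $\nu$, $p$, $a_\alpha$, $b_\alpha$, $w_\alpha$ and $\mathcal C(t)$ converge, as they always do along a subsequence, and we use the same letters for their limits.

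Let $Z(t)$ be the centered stationary Gaussian process with correlation $\mathcal C(t)$, and put $\varphi_t=[1+\exp(\sigma(Z(t)-x)/T)]^{-1}$. The *profile* of the edge state is

$$F_\alpha(x)=\lambda_1\int_0^\infty dt\left\langle\varphi_t\exp\left(-\int_0^t\big[\lambda_1\varphi_s+\lambda_2(1-\varphi_s)\big]ds\right)\right\rangle. \tag{8}$$

Its *weight* involves the response of the interior levels. Let $\kappa$ and $\chi_0=0,\chi_1,\dots,\chi_M$ solve the linear system

$$\sum_{k\ne j}\mathcal L_{jk}(\chi_k-\chi_j)=\kappa-h_j,\qquad \mathcal L_{jk}=r_{jk}(1-f_k)+r_{kj}f_k, \tag{9}$$

where $j,k=0,\dots,M$, $h_0=-\bar B$, and $h_j=qb_j$ for $j\ge1$. The weight is

$$I_\alpha=e\Lambda_\alpha\frac{pa_\alpha}{\lambda_1},\qquad \Lambda_\alpha=qb_\alpha-\kappa+\frac1M\sum_kw_{\alpha k}(1-f_k)\chi_k. \tag{10}$$

**Main result.** *Let $I_0$ be the current on the plateau below the cluster, and let $\bar\varepsilon_\alpha=\xi_\alpha+\sum_j u_{\alpha j}f_j$. Then the stationary current satisfies*

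$$\sup_{\mu_L}\left|\,I-I_0-\sum_\alpha I_\alpha\,F_\alpha\!\left(\frac{\mu_L-\bar\varepsilon_\alpha}{\sigma}\right)\right|\longrightarrow0 \tag{11}$$

*as $M\to\infty$, in probability with respect to the $u_{\alpha j}$.*

The current $I_0$ is of order $M$, so (11) resolves a step of relative size $1/M$. It is a statement about individual samples, and no disorder average is taken. It gives $dI/dV$ after smoothing over any fixed fraction of $\sigma$.

The weight is explicit in two cases. First, let all states have the same tunneling rates $a$ and $b$, with arbitrary relaxation. Then (9) is solved by a constant $\chi_j=p+O(1/M)$ for $j\ge1$, with $\kappa=qb-(pa+qb)\chi_j$. To leading order $I_\alpha=ep^2a$, whatever the relaxation rates.

Second, let the tunneling rates be arbitrary, with no relaxation. Then $\chi_j=(qb_j-\kappa)/\gamma_j$, and the equation for $j=0$ gives

$$\kappa=\frac{\sum_j(a_jb_j/\gamma_j^2)(q^2b_j-p^2a_j)}{1+\sum_ja_jb_j/\gamma_j^2}. \tag{12}$$

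The weight is negative exactly when $qb_\alpha<\kappa$. This is the condition for a slowly emptying level to reduce the current by blocking the others.

## 3 Line shapes

In this section $T=0$, the index of $F$ is dropped, and $\Phi$ denotes the standard normal distribution function. A static picture, in which each configuration contributes a resonance in proportion to its probability, would give $F=\Phi$. That picture fails because the level energy wanders during the lifetime of an electron in the edge state. The mechanism resembles spectral diffusion in magnetic resonance [10], although here it acts on tunneling rates and not on a phase.

Formula (8) describes a race between two Poisson clocks. The first runs at rate $\lambda_1$ while $Z<x$, and the second at rate $\lambda_2$ while $Z>x$. The profile $F(x)$ is the probability that the first clock rings first, so it increases with $x$.

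The exponential in (8) lies between $\mathrm e^{-\lambda_1t}$ and $\mathrm e^{-\lambda_2t}$, and $\langle\varphi_t\rangle=\Phi(x)$. The same argument applies to the second clock. Therefore

$$\frac F\Phi\ \text{ lies between } 1 \text{ and } \frac{\lambda_1}{\lambda_2},\qquad \frac{1-F}{1-\Phi}\ \text{ lies between } 1 \text{ and } \frac{\lambda_2}{\lambda_1}. \tag{13}$$

If $\lambda_1\ne\lambda_2$ the bounds are strict, because $Z$ visits both sides of $x$ with positive probability. Now $\lambda_2-\lambda_1=(q-p)a_\alpha$. Hence the cluster is displaced to higher bias if $q>p$, and to lower bias if $q<p$.

The only normal distribution function whose ratio to $\Phi$ stays away from 0 and $\infty$ as $x\to-\infty$ is $\Phi$ itself. It follows that *the profile is Gaussian, of any mean and variance, if and only if $p=1/2$.*

Suppose now that the interior levels have uniform rates $a$, $b$ and do not relax. In the limit,

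$$f_j=\nu,\qquad \gamma_j=\gamma\equiv\frac{ab}{b\nu+a(1-\nu)},\qquad pa=\nu\gamma,\qquad qb=(1-\nu)\gamma. \tag{14}$$

Thus $\sigma=(cd/g)\,[K(M-K)/2M]^{1/2}$, which is the precise form of the estimate (2). Moreover, $Z$ is an Ornstein–Uhlenbeck process.

We evaluate (8) by the standard method for occupation times [11], measuring rates in units of $\gamma$. Let $v(y)$ be the probability that the first clock wins, given $Z(0)=y$. By the Feynman–Kac formula, $v$ is the bounded, continuously differentiable solution of

$$v''-yv'=\lambda_1(v-1)\quad(y<x),\qquad v''-yv'=\lambda_2v\quad(y>x).$$

An integration by parts shows that

$$\psi_\lambda(y)=\int_0^\infty t^{\lambda-1}\mathrm e^{-t^2/2-yt}\,dt=\Gamma(\lambda)\,\mathrm e^{y^2/4}D_{-\lambda}(y)$$

obeys $\psi_\lambda''-y\psi_\lambda'=\lambda\psi_\lambda$. Here $D$ is the parabolic cylinder function. Hence $1-v\propto\psi_{\lambda_1}(-y)$ for $y<x$, and $v\propto\psi_{\lambda_2}(y)$ for $y>x$.

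Put $R_\lambda=\psi_\lambda/\psi_{\lambda+1}$. Since $\psi_\lambda'=-\psi_{\lambda+1}$, matching at $y=x$ gives $-1/v'(x)=R_{\lambda_1}(-x)+R_{\lambda_2}(x)$. Finally, $F=\int\Phi'v\,dy$, and this can be integrated on each side of $x$ by using $(\Phi'v')'=\Phi'(v''-yv')$. The result is

$$F(x)=\Phi(x)+\left(\frac1{\lambda_2}-\frac1{\lambda_1}\right)\frac{\Phi'(x)}{R_{\lambda_1}(-x)+R_{\lambda_2}(x)}. \tag{15}$$

If the edge state has the same rates as the others, then $\lambda_1=1$ and $\lambda_2=(1-\nu)(1+a/b)$. All clusters then belong to a one-parameter family.

When the right barrier is the bottleneck, $a/b\to\infty$, we have $R_{\lambda_2}\to0$ and $1/R_1(-x)=x+\Phi'/\Phi$. The profile becomes elementary:

$$F(x)=\Phi(x)-x\Phi'(x)-\frac{\Phi'(x)^2}{\Phi(x)}. \tag{16}$$

In this case only a fraction $F(0)=\frac12-\frac1\pi\approx0.18$ of the weight lies below the mean energy of the level.

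## 4 Relaxation processes

We keep the tunneling rates uniform and number the levels by increasing energy. For phonon emission we take $w_{jk}=w\,[(j-k)/M]^s$ if $j>k$ and zero otherwise, with $s\ge0$. The edge states lie at the top of the window. The estimate of Ref. [5] corresponds to $s=3$. The control parameter is $\rho=w/\gamma$, with $\gamma$ as in (14). It measures $\tau_{tun}/\tau_{in}$ for an electron at the top of the window. We take $M\to\infty$ at fixed $\rho$.

The relations $pa=\nu\gamma$ and $qb=(1-\nu)\gamma$ still hold, since they follow from $p\bar A=q\bar B$. In (5), $\Gamma_j^+$ decreases with $j$ and $\Gamma_j^-$ increases, so $f_j$ is monotone. By Helly's theorem it converges along subsequences to a decreasing function of $z=j/M$. In units of $\gamma$, every such limit satisfies $\int_0^1f=\nu$ and

$$\begin{gathered}
\Gamma^+(1-f)=\Gamma^-f,\qquad \Gamma^+(z)=\nu+\rho\int_z^1(z'-z)^sf(z')\,dz',\\
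\Gamma^-(z)=1-\nu+\rho\int_0^z(z-z')^s[1-f(z')]\,dz'.
\end{gathered}\tag{17}$$

The width is given by $\sigma^2=M\delta^2\ell$, where $\ell=\int_0^1f(1-f)\,dz$.

For $s=0$ the entire crossover can be found. In this case $d\Gamma^+/dz=-\rho f$ and $d\Gamma^-/dz=\rho(1-f)$. By (17) the product $\Gamma^+\Gamma^-$ is constant, and its value at $z=0$ is $\Pi=\nu(1-\nu)(1+\rho)$.

Write $f=\sin^2\vartheta$. Then $\Gamma^--\Gamma^+=2\sqrt\Pi\cot2\vartheta$, and the left side has slope $\rho$. Hence $f(1-f)\,dz=-(\sqrt\Pi/\rho)\,d\vartheta$. At the two ends, $\tan^2\vartheta=\Gamma^+/\Gamma^-=(1+\rho)^{\pm1}\nu/(1-\nu)$. Integrating,

$$\sigma^2=M\delta^2\,\nu(1-\nu)\,\frac{\arctan\zeta}{\zeta},\qquad \zeta=\rho\sqrt{\frac{\nu(1-\nu)}{1+\rho}}. \tag{18}$$

As an example take $a=b$, $\nu=1/2$ and $\rho=10$. The top level then relaxes five times faster than it tunnels through either barrier, yet $\sigma$ retains 81% of its unrelaxed value.

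For general $s$ and large $\rho$ we prove that

$$c_1\,\rho^{-1/(2s+4)}\le\frac{\sigma}{\delta\sqrt M}\le c_2\,\rho^{-1/(2s+4)}, \tag{19}$$

with positive constants that depend only on $s$ and $\nu$. The argument balances injection against emission. A related balance was used by Wei, Malec and Davidović [12] to obtain a $V^{1/5}$ law for spin accumulation.

Integrating (17) over $[z,1]$ gives the downward flux of electrons through $z$:

$$\mathcal J(z)\equiv\rho\int_z^1\!dz'\!\int_0^z\!dz''\,(z'-z'')^sf(z')[1-f(z'')]=\int_z^1(\nu-f)\,dz'\le1. \tag{20}$$

Let $P(y)$ be the integral of $f$ above $\nu+y$, and put $\omega=\rho^{-1/(s+2)}$. The mass $P=P(0)$ of electrons above $\nu$ equals the mass of holes below $\nu$. Since $f$ is monotone, either $f\le1/2$ above $\nu$ or $f\ge1/2$ below $\nu$. It follows that $P/2\le\ell\le2P$, so it suffices to show that $P$ is of order $\omega$.

At least half of the excited electrons lie above $\nu+P/2$. Hence $1\ge\mathcal J(\nu)\ge\rho(P/2)^{s+1}P$, which gives $P\le2\omega$.

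For the lower bound take $8\omega\le y\le1-\nu$. The interval $[\nu,\nu+y/2]$ contains a mass of holes of at least $y/2-P\ge y/4$. Therefore $1\ge\mathcal J(\nu+y)\ge\rho(y/2)^s(y/4)P(y)$, or

$$P(y)\le(2\omega)^{s+2}/y^{s+1}.$$

Together with $P\le2\omega$, this gives $\int_\nu^1(z-\nu)^sf\,dz=O(\omega^{s+1})$. The same bound holds for the holes below $\nu$. Using $(y+y')^s\le2^s(y^s+y'^s)$ in (20), we find $\mathcal J(\nu)=O(\rho P\omega^{s+1})=O(P/\omega)$. But (20) also gives $\mathcal J(\nu)=\nu(1-\nu)-P\ge\nu(1-\nu)-2\omega$. Thus $P/\omega$ is bounded below for large $\rho$, and (19) follows.

At large $\rho$ the rate $w_\alpha$ is of order $w$, so $\lambda_1/\lambda_2=1+O(1/\rho)$. By (13) the zero-temperature profile approaches a Gaussian, and $\sigma$ is the observed width. The collapse is slow because relaxation confines the fluctuating occupations to $M\omega$ levels near the Fermi level of the grain, where emission is inefficient.

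## 5 Conclusions

For a resolved cluster with many active levels, formula (11) replaces the width estimate (2) by the full current–voltage curve. The width scale is $\delta\,[\sum_j f_j(1-f_j)]^{1/2}$. The shape depends on the dynamics of the occupations, and for uniform rates without relaxation it is given by (15). Relaxation narrows the cluster according to (18) and (19). A broad cluster therefore does not imply that $\tau_{in}$ exceeds $\tau_{tun}$.

These results are asymptotic in $M$, and we have not bounded the rate of convergence of the profile. They require tunneling rates that are bounded above and below. Electron–electron scattering and the superconducting grains of Ref. [5] are not treated.

## Appendix A

This appendix establishes the properties of the stationary state that are needed in appendices B and C. We write $\tilde O(y)$ for a quantity bounded by $y$ times a fixed power of $\ln M$. An event holds *typically* if it fails with a probability smaller than every power of $1/M$. All quantities that we average are bounded by powers of $M$, so such failures can be ignored. Polynomially many typical events can also be imposed together.

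The *reference process* is (3) with the edge states deleted. It has $K+1$ particles, generator $L_0$, stationary average $\langle\cdot\rangle_0$ and current $I_0$. It depends neither on $\mu_L$ nor on the $u_{\alpha j}$. The full generator is $L=L_0+L_E$, where the edge jumps in $L_E$ have a bounded total rate.

**Mixing.** We combine the basic coupling of exclusion processes [13] with path coupling [14]. Take two reference configurations that differ only in the position, $j$ or $k$, of one particle. Drive both with the same Poisson clocks, one for each ordered pair of sites. A common clock never increases the number of sites at which two configurations differ.

We make one modification when $j,k\ge1$. If site 0 is occupied, the jump $0\to k$ in the first copy and the jump $0\to j$ in the second lead to the same configuration. If site 0 is empty, so do the jumps $j\to0$ and $k\to0$. We let these jumps occur together, at the smaller of their two rates.

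The copies then merge at a rate of at least $\Gamma_{\min}$, while one of the positions $j,k$ moves to 0 at a rate of at most $2\Gamma_{\max}$. If instead $j=0$, then for every $l\ne0,k$ one of the clocks $0\to l$, $l\to0$ moves this position to $l$. The total rate of such moves is at least $(M-1)\Gamma_{\min}$.

Give the pair the value 0 if it has merged, 1 if $j,k\ge1$, and $1+\Gamma_{\min}/4\Gamma_{\max}$ otherwise. For large $M$, the rates just listed show that the mean value decays at a rate of at least $\Gamma_{\min}/2$. Hence

$$\mathrm{Prob}(\text{not merged at time }t)\le2\,\mathrm e^{-\Gamma_{\min}t/2}. \tag{A1}$$

Any two configurations are connected by at most $M$ displacements. So after a time $\ln^2M$, the total variation distance from the stationary state is smaller than every power of $1/M$.

**Concentration.** Let $S=\sum\theta_jn_j$ with bounded coefficients. We use the martingale argument for contracting chains [15]. By (A1), the martingale $(\mathrm e^{(t-s)L_0}S)(n(s))$ has jumps of size $O(\mathrm e^{-\Gamma_{\min}(t-s)/2})$, and they occur at a rate $O(M)$. Its exponential martingale with parameter $\pm M^{-1/2}$ therefore has a bounded compensator. Letting $t\to\infty$ gives $\langle\exp[\pm(S-\langle S\rangle_0)/\sqrt M]\rangle_0=O(1)$. Thus, typically,

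$$S-\langle S\rangle_0=\tilde O(\sqrt M). \tag{A2}$$

**Comparison.** Start the full process in its stationary state at time $-\ln^2M$. Start a reference process from the same configuration, with the edge electrons moved to empty interior levels. Use common clocks for the jumps among the sites $0,\dots,M$. Generate the edge jumps by thinning independent clocks of bounded total rate.

Only edge jumps create differences, and each creates at most one. So on any fixed interval $[0,\tau]$, *the two processes typically differ at $\tilde O(1)$ sites*. By (A1) the reference process may be treated as stationary on this interval. In particular, (A2) holds for the full process too.

**The charge.** Put $A=\sum a_j(1-n_j)$ and $B=\sum b_jn_j$. If $\Psi$ does not depend on $n_0$, then in either process

$$L(n_0\Psi)=[B-(A+B)n_0]\Psi+\sum_{\rm jumps}(\text{rate})\,n_0'\,\Delta\Psi+O(|\Psi|). \tag{A3}$$

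Here $n_0'$ is the value of $n_0$ after the jump, and $\Delta\Psi$ is the change of $\Psi$. The stationary average of the left side vanishes.

**The kinetic equation.** Define

$$G_k(f)=\sum_j\big[r_{jk}f_j(1-f_k)-r_{kj}f_k(1-f_j)\big].$$

Equation (5) states that $G(f)=0$ on the convex set $0\le f_j\le1$, $\sum_{j\ge0} f_j=K+1$. For small $\epsilon$ the map $f\mapsto f+\epsilon G(f)$ preserves this set, so a solution exists by Brouwer's theorem.

Since $G$ is quadratic, $G(f')-G(f)=(f'-f)\mathcal L$. Here $\mathcal L$ is the Markov generator with the rates of (9), evaluated at $(f+f')/2$. In this chain every site $j\ge1$ jumps to 0 at a rate of at least $\Gamma_{\min}$.

For any vector $h$, the system $\mathcal L\chi=\kappa-h$ with $\chi_0=0$ has a unique solution. The number $\kappa$ is the stationary mean of $h$, and $\chi_j$ is the expected integral of $h-\kappa$ until the chain started at $j$ reaches 0. Consequently

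$$|\chi_j|\le\Big(|\kappa|+\max_{k\ge1}|h_k|\Big)\Big/\Gamma_{\min}. \tag{A4}$$

Choose $h_j=\operatorname{sign}(f_j'-f_j)$ and multiply the system by $f'-f$, whose components sum to zero. This gives

$$\sum_j|f_j'-f_j|\le\frac2{\Gamma_{\min}}\sum_{k\ge1}|G_k(f')-G_k(f)|, \tag{A5}$$

which proves that the solution of (5) is unique.

Now let $f$ be this solution and take $f'=\langle n\rangle_0$. Stationarity gives $G_k(f')=\sum_j(r_{jk}-r_{kj})\operatorname{Cov}(n_j,n_k)$. The terms with $j\ge1$ add up to $\tilde O(M^{-1/2})$ by (A2). For the term $j=0$, average (A3) with $\Psi=1$ and with $\Psi=n_k$, and use (A2) to replace $A$ and $B$ by their means. The result is $\langle A+B\rangle_0\operatorname{Cov}(n_0,n_k)=\tilde O(\sqrt M)$, where $A+B\ge M\Gamma_{\min}$.

The right side of (A5) is therefore $\tilde O(\sqrt M)$. Writing $y_j=n_j-f_j$, we conclude that typically, in both processes,

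$$\sum_j\theta_jy_j=\tilde O(\sqrt M). \tag{A6}$$

With $\delta A=A-\bar A$ and $\delta B=B-\bar B$, the bracket in (A3) equals

$$-(\bar A+\bar B)\,y_0+(1-n_0)\,\delta B-n_0\,\delta A, \tag{A7}$$

and its last two terms are typically $\tilde O(\sqrt M)$.

The martingale $n_0(t)-n_0(0)-\int_0^t Ln_0\,ds$ has variance $O(M)$. By (A7) and Doob's inequality, $\sup_{t\le\tau}|\int_0^ty_0\,ds|$ is $\tilde O(M^{-1/2})$ in the root mean square. Let $\beta(t)$ be a bounded process whose total variation has a bounded second moment. Integration by parts then gives

$$\left\langle\left|\int_0^\tau\beta\,y_0\,dt\right|\right\rangle=\tilde O(M^{-1/2}). \tag{A8}$$

## Appendix B

Here we show that, uniformly in $\mu_L$ and in the $u_{\alpha j}$,

$$I=I_0+e\sum_\alpha\Lambda_\alpha\langle m_\alpha\rangle+\tilde O(M^{-1/2}). \tag{B1}$$

The use of a Poisson equation to reach this order is borrowed from the theory of refined mean-field approximations [16].

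Put $J=B(1-n_0)$. The current through the right barrier is

$$I/e=\langle J\rangle+\sum_\alpha b_\alpha\langle m_\alpha(1-n_0)\rangle.$$

Taking $\Psi=m_\alpha$ in (A3) and using (A7) shows that $n_0$ may be replaced by $p$ in the last sum, with an error $\tilde O(M^{-1/2})$.

Let $\chi$ and $\kappa$ solve (9), and let $\pi$ be the stationary distribution of $\mathcal L$. Balance at site 0 gives $\pi_0(\bar A+\bar B)\le\Gamma_{\max}$. Hence $\kappa=\sum\pi_jh_j$ is bounded, and by (A4) so are the $\chi_j$.

For $S=\sum\chi_jn_j$, the function $J+L_0S=J+\sum_k\chi_kG_k(n)$ is a quadratic polynomial in $n$. Expand it about $f$. The coefficient of $y_j$ is $h_j+(\mathcal L\chi)_j=\kappa$, so

$$J+L_0S=q\bar B+\kappa\sum_{j\ge0}y_j+y_0Y+Q,\qquad Y=\sum_{j\ge1}\theta_jy_j,\quad Q=\frac1M\sum_{j,k\ge1}\theta_{jk}y_jy_k,$$

with bounded coefficients $\theta$.

In the reference process $\sum y_j=0$ and $\langle L_0S\rangle_0=0$. In the full process $\sum y_j=-\sum m_\alpha$ and $\langle L_0S\rangle=-\langle L_ES\rangle$. Therefore

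$$\langle J\rangle-\langle J\rangle_0=-\kappa\sum_\alpha\langle m_\alpha\rangle+\langle L_ES\rangle+\big[\langle y_0Y+Q\rangle-\langle y_0Y+Q\rangle_0\big].$$

Because $\chi_0=0$, we have $L_ES=M^{-1}\sum_{\alpha,k}m_\alpha w_{\alpha k}(1-n_k)\chi_k$. By (A6) we may replace $n_k$ by $f_k$ in this sum. These terms produce $\Lambda_\alpha$, and it remains to show that the square bracket is $\tilde O(M^{-1/2})$.

Call a function of $n_1,\dots,n_M$ *slow* if a change of one occupation changes it by $\tilde O(M^{-1/2})$, at all configurations within $\tilde O(1)$ changes of a typical one. By the comparison of appendix A, the two averages of a slow function differ by $\tilde O(M^{-1/2})$. The function $Q$ is slow, by (A6) applied to the rows and columns of $\theta_{jk}$.

If $\Psi$ is slow and typically $\tilde O(1)$, then (A3) and (A7) give $\langle y_0\Psi\rangle=\tilde O(M^{-1/2})$ in both processes. The two averages of $n_0\Psi$ then also agree to this accuracy.

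Finally, take $\Psi=Y$ in (A3). In either process,

$$\begin{aligned}
(\bar A+\bar B)\langle y_0Y\rangle={}&\Big\langle(1-n_0)\Big[Y\delta B-\sum_jb_j\theta_jn_j\Big]\Big\rangle\\
&-\Big\langle n_0\Big[Y\delta A-\frac1M\sum_{j,k}w_{jk}n_j(1-n_k)(\theta_k-\theta_j)\Big]\Big\rangle+\tilde O(\sqrt M).
\end{aligned}$$

After division by $\bar A+\bar B\ge M\Gamma_{\min}$, both square brackets are slow and typically $\tilde O(1)$. So the two averages of $y_0Y$ differ by $\tilde O(M^{-1/2})$, and (B1) follows.

## Appendix C

In this appendix we prove that $\langle m_\alpha\rangle\to(pa_\alpha/\lambda_1)F_\alpha(x)$, uniformly in $x=(\mu_L-\bar\varepsilon_\alpha)/\sigma$ and in probability. Together with (B1) this gives (11). We fix $\alpha$ and write $u_j=u_{\alpha j}$.

**Independence of levels.** Choose at most four interior levels of the reference process. Let $L_*$ generate independent two-state chains on them, with rates $\Gamma_j^\pm$. For a bounded function $\Psi$ of their occupations, (A6) gives, typically,

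$$L_0\Psi=L_*\Psi+y_0\Psi'+\tilde O(M^{-1/2}),$$

where $\Psi'$ is another bounded function of the same occupations. These occupations change at a bounded rate, so (A8) applies to $\Psi'$.

Dynkin's formula for $\mathrm e^{(t-s)L_*}\Psi$ now shows that the conditional mean of $\Psi(n(t))$, given the past up to time 0, differs from $(\mathrm e^{tL_*}\Psi)(n(0))$ by $o(1)$ in the mean. Taking $t$ large identifies the stationary distribution of the chosen levels as the product distribution. Iteration then gives their joint distribution at several times. Thus they behave asymptotically as independent stationary chains, uniformly in the choice of levels.

Computing first and second moments, we obtain in mean square

$$\frac{\delta^2}{\sigma^2}\sum_jy_j(t)y_j(s)\to\mathcal C(t-s),\qquad \frac1M\sum_j\theta_jy_j(t)y_{\bar j}(s)\to0. \tag{C1}$$

Here $\bar j$ is the spin partner of $j$, and the $\theta_j$ are bounded. If the second factor in either sum is taken from an independent copy of the process, the limit is zero. This follows from (A6), applied conditionally on that copy.

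**The level energy.** Let $X(t)=\sum u_jy_j(t)/\sigma$ in the full process, and let $\tilde X(t)$ be the same quantity in the reference process. We use the two-copy argument of Diaconis and Freedman [17]. Consider, at given $u$, the characteristic function

$$\Xi(u)=\Big\langle\exp\Big(i\sum_l\eta_l\tilde X(t_l)\Big)\Big\rangle_0.$$

The reference trajectory is independent of $u$. Given the trajectory, the exponent is a sum of independent centered terms, one for each orbital, with third absolute moments $O(M^{-3/2})$. By Lyapunov's theorem and (C1), the mean of $\Xi$ over $u$ tends to the characteristic function $\Xi_Z$ of the $Z(t_l)$.

The same calculation with two independent trajectories shows that the mean of $|\Xi|^2$ tends to $\Xi_Z^2$. Hence $\Xi(u)\to\Xi_Z$ in mean square. The finite-dimensional distributions of $\tilde X$ at given $u$ therefore converge, in probability, to those of $Z$.

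The fourth-moment condition gives $\max|u_j|\le\delta M^{1/3}$ with probability tending to one. The comparison of appendix A then yields, typically,

$$|X-\tilde X|=\tilde O(M^{-1/6}). \tag{C2}$$

**The edge state.** Regard the Fermi function (4) as a function $\varphi(X)$. By (3),

$$Lm_\alpha=n_0a_\alpha\varphi(1-m_\alpha)-m_\alpha\Big[(1-n_0)\big(b_\alpha+a_\alpha(1-\varphi)\big)+\frac1M\sum_kw_{\alpha k}(1-n_k)\Big].$$

Divide $[0,\tau]$ into steps of length $\Delta$. Let $\hat\varphi_t$ be $\varphi(\tilde X)$ evaluated at the beginning of the step that contains $t$, and put $\hat\lambda_t=\lambda_1\hat\varphi_t+\lambda_2(1-\hat\varphi_t)$. Then

$$dm_\alpha=(pa_\alpha\hat\varphi_t-\hat\lambda_tm_\alpha)\,dt+d\mathcal M_t+\mathcal R_t\,dt.$$

Here $\mathcal M$ is the martingale built from the compensated edge clocks. The remainder is

$$\mathcal R_t=y_0\beta_t+O\big(|\varphi(X(t))-\hat\varphi_t|\big)+o(1),$$

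where $\beta_t$ is a bounded function of $m_\alpha$ and $\hat\varphi_t$. With the integrating factor $W_t=\exp(-\int_t^\tau\hat\lambda_s\,ds)$,

$$m_\alpha(\tau)=W_0m_\alpha(0)+pa_\alpha\int_0^\tau W_t\hat\varphi_t\,dt+\int_0^\tau W_t\,d\mathcal M_t+\int_0^\tau W_t\mathcal R_t\,dt. \tag{C3}$$

We average the four terms of (C3) in turn.

1. The first term is at most $\mathrm e^{-q\Gamma_{\min}\tau}$.
2. The second term is a function of $\tilde X$ at finitely many times. Its average converges to that of the same function of $Z$.
3. The factor $W_t$ is determined by the initial configuration and the common clocks, which are independent of the edge clocks. Conditionally on them, $\mathcal M$ is still a martingale. The third term therefore has zero mean.
4. In the last term, the part containing $y_0$ vanishes as $M\to\infty$ by (A8), applied to $W_t\beta_t$. By (C2) and the convergence of $\tilde X$, the rest is asymptotically at most a constant times $\tau\sup_{t\le\Delta}\langle|\varphi(Z(t))-\varphi(Z(0))|\rangle$. This vanishes as $\Delta\to0$, because $\mathcal C$ is continuous.

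All these limits are uniform in $x$. For $T>0$ the functions being averaged are uniformly Lipschitz. For $T=0$ their averages are finite combinations of orthant probabilities, which converge uniformly because the limiting marginals are continuous.

Now let $M\to\infty$, then $\Delta\to0$, and then $\tau\to\infty$. The process $Z$ is invariant under time reversal, so the average of the second term becomes $(pa_\alpha/\lambda_1)F_\alpha(x)$, with $F_\alpha$ given by (8). This completes the proof of (11).
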